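\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}
\newcommand{\G}{\mathbf G}
\newcommand{\T}{\mathbf T}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}

\title{Tilting tropical varieties and their non-proper intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, up to multiples and over bounded regions, the tropical
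lifting problem has the same answer in mixed characteristic $(0,p)$ as in
characteristic $p$, for every prime $p$ and in every dimension and
codimension. The statement is exact for tropicalizations of smooth
varieties, and holds with an error of arbitrarily small weight for
arbitrary cycles. In passing to characteristic $p$ one can also keep the
positions and relative multiplicities of the intersection points of smooth
varieties, however non-proper their tropical intersection is. The
restriction to bounded regions is necessary. The proof combines Scholze's
approximation lemma with continuity of intersection numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\G_m^n$ be a torus over a valued field $K$. An effective cycle $X$
on $\T$ has a tropicalization $\Trop(X)$, a weighted polyhedral complex in
$\R^n$, and the \emph{lifting problem} asks which polyhedral data arise from
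algebraic cycles in this way. For intersections, Osserman and Payne
\cite{OP} showed that $\Trop(X)$ and $\Trop(X')$ determine $\Trop(X\cdot X')$
wherever they meet properly. In complementary dimension, Osserman and
Rabinoff \cite{OR} showed that they still determine the number of
intersection points over each connected component of
$\Trop(X)\cap\Trop(X')$, suitably compactified. They do not determine where
in the component those points lie. Deciding which positions occur is
delicate already for plane curves \cite{Mor,LS}, and the lifting problem
for a single variety is at least as hard as solving arbitrary polynomial
systems over $\Z$ \cite{KP}.

One can still ask how the answer depends on the field. Consider the planes
\begin{equation}\label{eq:planes}
x+1=0,\qquad y+1=0,\qquad x+y+z=0 .
\end{equation}
Their tropicalizations meet in the ray $\R_{\ge0}\cdot(0,0,1)$, and their
common point tropicalizes to $(0,0,\val(2))$. So the position of a point in
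a non-proper component can measure the valuation of an integer. In
section~\ref{sec:ex} we use this to give a tropical linear space that lifts
over $2$-adic fields and over no field of characteristic $2$. Dependence on
the characteristic has been known since \cite{SS}. The usual comparison
arguments either keep the characteristic fixed, as in \cite{Kat}, or
require $p$ or $\val(p)$ to be large, as in \cite{CFPU}.

We show that, once the weights may be scaled, the difference between mixed
and equal characteristic disappears on bounded regions. Let $K$ have
characteristic $0$ and residue characteristic $p$. Enlarging $K$, assume
that it is complete and algebraically closed with value group $\R$. Its
tilt $K^\flat$ is a field of characteristic $p$ with the same three
properties, and every real-valued field of characteristic $p$ embeds in such
a tilt. Write $m\cdot\Sigma$ for the complex $\Sigma$ with all weights
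multiplied by $m$.

\begin{thm*}
Let $X$ be an effective $d$-cycle on $\T$ over one of the fields $K$,
$K^\flat$, and let $\Omega\subset\R^n$ be bounded and open.
\begin{enumerate}
\item If $X$ is smooth, or a local complete intersection, there are an
effective cycle $Y$ over the other field and an integer $m\ge1$ with
\[ \Trop(Y)=m\cdot\Trop(X)\quad\text{on }\Omega. \]
\item In general there is a weighted $d$-dimensional complex $\Theta$ such
that, for every $\epsilon>0$, there are $Y$ over the other field and $m\ge1$
with
\[ \Trop(X)\ \le\ \tfrac1m\cdot\Trop(Y)\ \le\ \Trop(X)+\epsilon\cdot\Theta
\quad\text{on }\Omega. \]
\item If $X_1,\dots,X_r$ are local complete intersections over $K$ that
meet properly, then cycles $Y_i$ and integers $m_i$ as in \textup{(1)} can
be chosen so that also
\[ \Trop(Y_1\cdots Y_r)=m_1\cdots m_r\cdot\Trop(X_1\cdots X_r)
\quad\text{on }\Omega. \]
\end{enumerate}
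\end{thm*}

See Theorems~\ref{thm:main} and~\ref{thm:multiple}. In (3) nothing is
assumed about how the $\Trop(X_i)$ meet. The set $\Omega$ may be taken to
meet every cell of $\Trop(X)$, but it cannot be replaced by $\R^n$: for each
$p$ there is a linear space over $K$ whose tropicalization is not, even as a
set, a tropicalization in characteristic $p$ (Theorem~\ref{thm:sharp}). We
have not been able to decide whether the error term in (2) is needed. Under
a general position hypothesis we do get a global statement
(Corollary~\ref{cor:global}), of which the following is a special case.

\begin{cor*}
Let $L\subset K^n$ be a linear subspace with no vanishing Pl\"ucker
coordinate. Then $m\cdot\Trop(L)$ is the tropicalization of a complete
intersection over $K^\flat$, for some power $m$ of $p$.
\end{cor*}

The argument starts from Scholze's approximation lemma
\cite[Lemma~6.5]{Sch12}, which is the closest earlier work. That lemma
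replaces a polynomial $f$ over $K$ by a polynomial $g$ over $K^\flat$ that
behaves like a power $f^q$ wherever $f$ is not very small. Scholze used it to
place a variety of characteristic $p$ in a tube around a complete
intersection, and conjectured that the same can be done for every smooth
projective variety \cite[\S2.2]{Sch13}; we make no claim about that
conjecture. For a complete intersection the lemma readily gives an
inclusion of tropicalizations as sets. To compute the weights, we take
$p^e$-th roots of the coefficients of $g$ and lift them to $K$. For large $e$
a resultant shows that reduction modulo $p$ loses none of the relevant
valuations, and the continuity principle of \cite{Rab,OR} then compares the
lifted system with $f(x^{p^e})^q$.

A general variety is cut out by more equations than its codimension, and
approximating these separately need not leave any solutions. We therefore
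replace $X$ by a complete intersection with a finite map to $\T$ that has
the same tropical image, exactly or nearly. After changing the field, we
perturb this map so that the part of the new variety that we do not control
stays away from $\Omega$.

\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prelim} collects what we use about tropicalization and
tilting. Section~\ref{sec:rouche} gives lower bounds for a system of
equations away from its tropicalization, and a form of Rouch\'e's theorem
for tropical multiplicities. Section~\ref{sec:ci} treats complete
intersections, and section~\ref{sec:covers} constructs the complete
intersections that replace $X$. The main theorems are proved, and their
hypotheses examined, in section~\ref{sec:main}. Section~\ref{sec:ex}
contains two examples.

\section{Tropicalizations and tilts}\label{sec:prelim}

\subsection{Valued fields}
Tropicalization is unchanged by valued field extensions. We therefore
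assume that all valued fields are complete and algebraically closed with
value group $\R$. Points of schemes are taken over the ground field. We put
$|\cdot|=\exp(-\val(\cdot))$, and $|x|=\max_i|x_i|$ for a vector $x$. We write
\[ a\approx b\quad\text{if}\quad |a-b|<|b| . \]
This is an equivalence relation on nonzero elements, compatible with
products.

\subsection{Tropicalization}
For $x\in\T$ let $\trop(x)=(\val x_1,\dots,\val x_n)$. For a Laurent
polynomial $f=\sum c_ux^u$ and $w=\trop(x)$, let $\|f\|_w=\max_u|c_ux^u|$. The
function $w\mapsto\|f\|_w$ determines the tropical hypersurface $\Trop(f)$.
An equality or inequality of weighted $d$-dimensional complexes
\emph{on $\Omega$} refers to the weights of the $d$-cells of a common
refinement that meet $\Omega$, an absent cell having weight $0$.

Let $f=(f_1,\dots,f_c)$ and $d=n-c$. If $\Trop V(f)\cap\Omega$ has dimension
at most $d$, then every component of $V(f)$ whose tropicalization meets
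$\Omega$ has dimension $d$. On $\Omega$, the weights of $\Trop V(f)$ are those
of the fundamental cycle of these components. For $c=n$ we write $\nu(f,w)$
for the total length of $V(f)$ at the points over $w$.

We use four standard facts.
\begin{enumerate}
\item[(T1)] If $X$ has pure dimension $d$, then $\Trop(X)=\trop(X)$ is a
balanced rational complex of pure dimension $d$. Every ideal has a finite
tropical basis \cite[Chapters~2 and~3]{MS}.
\item[(T2)] Tropicalization of cycles commutes with push-forward along
homomorphisms of tori (\cite{ST}, \cite[Theorem~13.17]{Gub}). In particular,
let $[k]$ be the $k$-th power map. Then $\Trop([k]_*X)$ is $\Trop(X)$ dilated
by $k$, with weights multiplied by $k^d$, and $\Trop([k]^*X)$ is $\Trop(X)$
dilated by $1/k$, with weights multiplied by $k^{n-d}$.
\item[(T3)] Suppose that near $w$ the complex $\Trop V(f)$ is a rational
affine $d$-plane of weight $\mu\ge0$. Choose $u_1,\dots,u_d\in\Z^n$ restricting
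to a basis of the dual of the lattice of this plane, and binomials
$b_i=x^{u_i}-c_i$ with $\val c_i=\langle u_i,w\rangle$. Then
$\mu=\nu((f,b),w)$. This is \cite[Theorem~5.1.1]{OP}; the intersection
multiplicities there are lengths in our case, because both schemes are
Cohen--Macaulay at the points in question. We call $b$ a \emph{slice} at $w$.
\item[(T4)] The recession fan of $\Trop(X)$ is the tropicalization of $X$
for the trivial valuation \cite[Corollary~11.13]{Gub}.
\end{enumerate}

\subsection{Tilting}
From now on $K$ has characteristic $0$ and residue characteristic $p$, and
$F=K^\flat$. Every field of characteristic $p$ satisfying our standing
assumptions is such a tilt \cite{FF}. There is a multiplicative surjection
$a\mapsto a^\sharp$ from $F$ to $K$ with $|a^\sharp|=|a|$. It is uniformly
continuous on the valuation ring $\cO_F$, and it induces a ring homomorphism
$\cO_F\to\cO_K/p$; see \cite[\S3]{Sch12}.

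For $e\ge0$ put $a^{(e)}=(a^{1/p^e})^\sharp$. This is again a multiplicative
surjection inducing a ring homomorphism $\cO_F\to\cO_K/p$, so it preserves
$\approx$. We have $|a^{(e)}|=|a|^{1/p^e}$ and $(a^{(e)})^{p^e}=a^\sharp$. We
apply it to points coordinatewise, and to Laurent polynomials
coefficientwise, leaving exponents unchanged. Additivity modulo $p$ gives
\[ |g^{(e)}(x^{(e)})-g(x)^{(e)}|\le|p|\,\|g\|_w^{1/p^e},\qquad w=\trop(x). \]
Hence, if $0<\eta<1$ and $e$ is so large that $\eta^{1/p^e}\ge|p|$, then
\begin{equation}\label{eq:lift}
|g(x)|>\eta\|g\|_w\quad\Longrightarrow\quad g^{(e)}(x^{(e)})\approx g(x)^{(e)} .
\end{equation}

\begin{lem}[Scholze]\label{lem:approx}
Let $f\ne0$ be a Laurent polynomial over $K$ and let $0<\eta<1$. For every
sufficiently large power $q$ of $p$ there is a Laurent polynomial $g$ over
$F$, in the same variables, such that $\|g\|_w=\|f\|_w^q$ for all $w$, and
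\[ |f(x^\sharp)|>\eta\|f\|_{\trop(x)}\quad\Longrightarrow\quad
g(x)^\sharp\approx f(x^\sharp)^q . \]
\end{lem}

\begin{proof}
Write $f=\sum_{i=0}^s c_i^\sharp x^{u_i}$ with $c_i\in F$, and let
$\ell=X_0+\dots+X_s$. Choose an integer $k$ with $|p|^k\le\eta$. By
\cite[Lemma~6.5]{Sch12} there is
$S\in\cO_F\langle X_0^{1/p^\infty},\dots,X_s^{1/p^\infty}\rangle$, homogeneous
of degree $1$, such that
\[ |\ell(a^\sharp)-S(a)^\sharp|\le|p|^{1/2}\max\big(|\ell(a^\sharp)|,|p|^k\big)
\qquad\text{for all }a\in\cO_F^{s+1}. \]
By uniform continuity of $\sharp$, we may truncate $S$ to a finite sum and
keep this inequality. By homogeneity, $S(a)^\sharp\approx\ell(a^\sharp)$ for
every $a\in F^{s+1}$ with $|\ell(a^\sharp)|>\eta|a|$. For large $q$ the power
$S^q$ is a polynomial. Put $g=S^q(c_0x^{u_0},\dots,c_sx^{u_s})$. The
implication follows, and $\|g\|_w\le\|f\|_w^q$. For equality, apply the
implication to a point $x$ over $w$ with $|f(x^\sharp)|=\|f\|_w$.
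\end{proof}

\section{Margins and continuity of multiplicities}\label{sec:rouche}

The approximation above carries no information where $f$ is very small. In
this section we show that a system of equations is not very small away from
its tropicalization, and that its values there determine the tropical
multiplicities. The ground field has any characteristic.

\begin{defn}
A number $\eta\in(0,1)$ is a \emph{margin} for a tuple $f=(f_1,\dots,f_c)$ of
nonzero Laurent polynomials on a set $S\subset\R^n$ if, whenever
$w=\trop(x)\in S$, some $j$ satisfies $|f_j(x)|>\eta\|f_j\|_w$.
\end{defn}

\begin{lem}\label{lem:margin}
The tuple $f$ has a margin on $\Omega\smallsetminus\Trop V(f)$ in each of the
following cases.
\begin{enumerate}
\item $\Omega$ is bounded.
\item $\Omega=\R^n_{>0}$, the $f_j$ are polynomials, and all their common
zeros in the closed unit polydisc lie in $\T$.
\item $\Omega=\R^n$, the $f_j$ are homogeneous polynomials, $d=n-c\ge1$, and
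the origin is their only common zero with at least $d$ vanishing
coordinates.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $h_i=\sum_ja_{ij}f_j$ be a finite tropical basis. If
$w=\trop(x)\notin\Trop V(f)$, then $|h_i(x)|=\|h_i\|_w$ for some $i$. The claim
follows because the norm $\|\cdot\|_w$ of a nonzero Laurent polynomial is
bounded away from $0$ and $\infty$ on $\Omega$.

(2) The $f_j$ and $x_1\cdots x_n$ generate the unit ideal of the Tate
algebra. So there is $\eta_0>0$ such that, at each point of the polydisc,
one of them has absolute value at least $\eta_0$. The norms $\|f_j\|_w$ are
bounded on $\Omega$, which handles the points where some $|f_j|\ge\eta_0$.
The other points tropicalize into a bounded set, where (1) applies.

(3) Let $x\in\T$ satisfy $|f_j(x)|\le\eta\|f_j\|_{\trop(x)}$ for all $j$. We
must show that $\trop(x)\in\Trop V(f)$ if $\eta$ is small. We may assume
$|x|=1$. Let $C$ denote constants depending only on $f$, and let $I$ index
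the $d$ smallest coordinates of $x$.

The map $\varphi(z)=(z_I,f(z))$ from $\A^n$ to itself has homogeneous
components and $\varphi^{-1}(0)=\{0\}$. So it is finite and flat, say of
degree $D$, and $|\varphi(x)|\ge1/C$ by the Nullstellensatz. For small $\eta$
this forces $|x_I|\ge1/C$, and hence $|x_i|\ge1/C$ for all $i\notin I$. The
norm
\[ \prod_{\varphi(z)=y}\ \sum_iU_i(z_i-x_i) \]
is a polynomial in $U,x,y$ that vanishes at $y=\varphi(x)$. At $y=(x_I,0)$
its coefficients as a polynomial in $U$ are therefore at most $C\eta$. By
Gauss's lemma there is $z$ with $f(z)=0$, $z_I=x_I$ and
$|z-x|\le(C\eta)^{1/D}$. For small $\eta$ we get $\trop(z)=\trop(x)$.
\end{proof}

The case $d=0$ of the next lemma is the continuity of roots of
\cite[\S9]{Rab}.

\begin{lem}[Rouch\'e lemma]\label{lem:rouche}
Let $f,f'$ be $c$-tuples of Laurent polynomials, let $\Omega$ be open, and
let $\Sigma$ be a rational polyhedral set of dimension at most $d=n-c$.
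Suppose that for each $x$ over $\Omega\smallsetminus\Sigma$ there is $j$ with
$f_j'(x)\approx f_j(x)$. Then $\Trop V(f)=\Trop V(f')$ on $\Omega$, with
weights.
\end{lem}

\begin{proof}
For $|s|\le1$ the tuple $f+s(f'-f)$ has no zero over
$\Omega\smallsetminus\Sigma$. Suppose first that $d=0$, and let
$w\in\Sigma\cap\Omega$. Let $\mathcal D$ be the closed unit disc with
coordinate $s$. In the zero locus of this tuple on
$\mathcal D\times\T^{\mathrm{an}}$, the part $\mathcal Z$ lying over $w$ is
open and closed. By the tropical criterion for properness \cite[\S4]{OR}, a
closed analytic subspace of $\mathcal D\times\T^{\mathrm{an}}$ whose fibers
all tropicalize into one polytope is finite over $\mathcal D$. So
$\mathcal Z$ is finite over $\mathcal D$. It is cut out by $n$ equations in a
regular space of dimension $n+1$, so it is Cohen--Macaulay of pure
dimension $1$, and hence flat over $\mathcal D$. Its fibers at $s=0$ and $s=1$
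thus have the same length.

For general $d$, both tropicalizations lie in $\Sigma$ on $\Omega$. Let $w$ be
a general point of a $d$-cell of a common refinement, and let $b$ be a slice
at $w$. Over the points of $\Sigma\smallsetminus\{w\}$ near $w$, some $b_i$ is
nonzero. So the case $d=0$ applies to $(f,b)$ and $(f',b)$ near $w$, and we
conclude by (T3).
\end{proof}

\section{Tilting complete intersections}\label{sec:ci}

We first pass from $F$ to $K$, and then use that result to go the other
way. Taking $p^e$-th roots of coefficients before lifting is the device
behind the Fontaine--Wintenberger correspondence; see \cite[\S2.1]{Sch13}.

\begin{prop}\label{prop:untilt}
Let $g$ be a $c$-tuple over $F$, let $\Omega$ be open and convex, and let
$\Sigma$ be a rational polyhedral complex of dimension at most $d=n-c$.
Suppose that $g$ has a margin $\eta$ on $\Omega\smallsetminus\Sigma$. Then
for all large $e$, the dilate of $\Trop V(g^{(e)})$ by $p^e$, with unchanged
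weights, equals $\Trop V(g)$ on $\Omega$.
\end{prop}

\begin{proof}
Every point of $\T(K)$ has the form $x^{(e)}$. So by \eqref{eq:lift} the
dilate lies in $\Sigma$ on $\Omega$, as does $\Trop V(g)$. By balancing, each
has constant weight on the intersection of $\Omega$ with the relative
interior of a $d$-cell of $\Sigma$. It is therefore enough to compare weights
at one point $w$ of each of these finitely many sets. Let $b$ be a slice at
$w$ and put $h=(g,b)$. Then $b^{(e)}$ is a slice at $w/p^e$, and by (T3) we
must show that
\begin{equation}\label{eq:count}
\nu(h,w)=\nu(h^{(e)},w/p^e)\qquad\text{for }e\gg0 .
\end{equation}
For a small open box $P$ around $w$, the number $\eta$ is a margin for $h$ on
$P\smallsetminus\{w\}$. Multiplying by monomials and constants, we may assume
that the $h_j$ are polynomials over $\cO_F$ of degree at most $D$.

We first remove zeros at infinity. Choose polynomials $\tilde h_j$ of degree
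$D$ over $\cO_F$ whose leading forms have no common nontrivial zero, and such
that $\|\tilde h_j-h_j\|_v\le\eta\|h_j\|_v$ for $v\in P$. This is possible
because the first condition is Zariski open and nonempty. If $x$ lies over
$v\in P$ and $|h_j(x)|>\eta\|h_j\|_v$, then $\tilde h_j(x)\approx h_j(x)$, and
\eqref{eq:lift} gives
\[ \tilde h_j^{(e)}(x^{(e)})\approx\tilde h_j(x)^{(e)}\approx h_j(x)^{(e)}
\approx h_j^{(e)}(x^{(e)}). \]
By Lemma~\ref{lem:rouche}, replacing $h$ by $\tilde h$ changes neither side
of \eqref{eq:count}. We make this replacement.

Let $\sum_\alpha R_\alpha(h)U^\alpha$ be the resultant of $h_1,\dots,h_n$ and
$U_0+U_1x_1+\dots+U_nx_n$. By the Poisson formula \cite{Jou},
\[ \sum_\alpha R_\alpha(h)U^\alpha=\rho(h)\prod_\xi(U_0+U_1\xi_1+\dots+U_n\xi_n). \]
Here $\rho(h)\ne0$ is, up to sign, the resultant of the leading forms, and
$\xi$ runs over the zeros of $h$ in $\A^n$ with multiplicity. By Gauss's
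lemma, for $a\in\R^n$,
\[ \Phi(a):=\min_\alpha\Big(\val R_\alpha(h)+\sum_{i=1}^n\alpha_ia_i\Big)
=\val\rho(h)+\sum_\xi\min\Big(0,\ \min_i(a_i+\val\xi_i)\Big). \]
The right derivative of $\Phi$ at $a$ in the direction $(1,\dots,1)$ is $D^n$
minus the number of $\xi$ with $\val\xi_i\ge-a_i$ for all $i$. By
inclusion--exclusion, the germ of $\Phi$ at $-w$ determines $\nu(h,w)$.

Each $R_\alpha$ is a polynomial over $\Z$ in the coefficients of $h$,
independent of $e$. Hence $R_\alpha(h^{(e)})\equiv R_\alpha(h)^{(e)}$ modulo
$p$. For large $e$ it follows that
\[ p^e\val R_\alpha(h^{(e)})\
\begin{cases} =\val R_\alpha(h)&\text{if }R_\alpha(h)\ne0,\\
\ge p^e\val(p)&\text{if }R_\alpha(h)=0.\end{cases} \]
In particular $\rho(h^{(e)})\ne0$, since $\rho$ is one of the $R_\alpha$. Let
$\Phi_e$ be the function attached to $h^{(e)}$. Then
$p^e\Phi_e(a/p^e)=\Phi(a)$ for $a$ near $-w$ and $e\gg0$. This proves
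\eqref{eq:count}.
\end{proof}

\begin{thm}\label{thm:ci}
Let $f_1,\dots,f_r$ be nonzero Laurent polynomials over $K$, and let $\Omega$
be open and convex. Call $J\subset\{1,\dots,r\}$ \emph{admissible} if
$V(f_J)$ is empty or of pure codimension $|J|$, and $f_J$ has a margin on
$\Omega\smallsetminus\Trop V(f_J)$. Let $\eta$ be a common margin for the
admissible $J$, and let $g_1,\dots,g_r$ be given by Lemma~\ref{lem:approx},
with a common $q$. Then $\Trop(g_j)=q\cdot\Trop(f_j)$ on $\R^n$ for all $j$,
and for every admissible $J$
\[ \Trop V(g_J)=q^{|J|}\cdot\Trop V(f_J)\quad\text{on }\Omega . \]
\end{thm}

\begin{proof}
The first claim holds because $\|g_j\|_w=\|f_j\|_w^q$. Fix $J$, and put
$c=|J|$ and $\Sigma=\Trop V(f_J)$. For $x\in\T(F)$ over
$w\in\Omega\smallsetminus\Sigma$, choose $j\in J$ with
$|f_j(x^\sharp)|>\eta\|f_j\|_w$. Then $g_j(x)^\sharp\approx f_j(x^\sharp)^q$, so
$|g_j(x)|>\eta^q\|g_j\|_w$. Thus $\eta^q$ is a margin for $g_J$ on
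$\Omega\smallsetminus\Sigma$. If $\Sigma$ is empty we are done. Otherwise
Proposition~\ref{prop:untilt} applies.

Take $e$ large and put $y=x^{(e)}$, so that $y^{p^e}=x^\sharp$. By
\eqref{eq:lift},
\[ g_j^{(e)}(y)^{p^e}\approx g_j(x)^\sharp\approx f_j(y^{p^e})^q . \]
So Lemma~\ref{lem:rouche} applies over $K$, on the dilate of $\Omega$ by
$p^{-e}$, to the tuples $\big((g_j^{(e)})^{p^e}\big)_{j\in J}$ and
$\big(f_j^q\circ[p^e]\big)_{j\in J}$. Raising each member of a regular
sequence of length $c$ to the power $k$ multiplies its cycle by $k^c$.
Therefore, on this dilate,
\[ p^{ec}\cdot\Trop V(g_J^{(e)})=q^c\cdot\Trop\big([p^e]^*V(f_J)\big). \]
After dilating by $p^e$, the left side is $p^{ec}\cdot\Trop V(g_J)$ by
Proposition~\ref{prop:untilt}, and the right side is
$q^cp^{ec}\cdot\Trop V(f_J)$ by (T2).
\end{proof}

\section{Covers by complete intersections}\label{sec:covers}

By an \emph{affine complete intersection} we mean a scheme of pure dimension
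$d$ cut out by $N-d$ equations in some $\A^N$. In this section we show that
finite images of such schemes account for all tropicalizations: exactly, up
to a multiple, in the smooth case, and approximately in general. The ground
field has any characteristic.

The first proof uses finite quasi-sections as in \cite{GLL}. The idea of
changing a conormal bundle by thickening along a line bundle goes back to
Ferrand \cite{Fer}.

\begin{prop}\label{prop:cover}
Let $X$ be an affine local complete intersection of pure dimension $d$. There
are an affine complete intersection $Z$ and a finite flat morphism $Z\to X$
of constant positive degree.
\end{prop}

\begin{proof}
For a local complete intersection $W$, let $\tau_W\in K_0(W)$ be the class of
its virtual tangent bundle. These classes are additive in compositions of
local complete intersection morphisms \cite[B.7.6]{Ful}. We construct $Z$
with $\tau_Z=d$.

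Since $X$ is affine, there are vector bundles $E,E'$ of constant rank with
$\tau_X-[E]\in\Z$ and $E\oplus E'\cong\cO_X^r$. Let $P\to X$ be the fiber
product of their full flag bundles. Let $L_1,\dots,L_r$ be the tautological
line bundles on $P$, and let $\Lambda$ be the group they generate. Then
$\tau_P$ is an integer combination of elements of $\Lambda$, and some
$H\in\Lambda$ embeds $P$ in $\PP^M\times X$. Because
$\prod(1+tL_i)=(1+t)^r$ in $K_0(P)[t]$, every symmetric Laurent polynomial
over $\Z$ takes the same value at $(L_1,\dots,L_r)$ as at $(1,\dots,1)$.

Vanishing on a given positive-dimensional subvariety of $\PP^M$ imposes at
least $a+1$ conditions on forms of degree $a$. So if the fibers of $P\to X$
have positive dimension and $a>d$, a general form of degree $a$ vanishes on
no component of any fiber. The fibers are Cohen--Macaulay, so the zero
scheme of this form is a Cartier divisor, flat over $X$. Repeating, we reach
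a local complete intersection $Z_0$, finite and flat of constant positive
degree over $X$. The class $\tau_{Z_0}$ is still an integer combination of
elements of $\Lambda$.

For $L\in\Lambda$ and $a\ge1$, consider the zero scheme of the tautological
section of $L^a$ on the total space of $L$ over $Z_0$. It is finite and flat
of degree $a$ over $Z_0$, with relative tangent class $L-L^a$. Taking fiber
products of such schemes, we can add to $\tau_{Z_0}$ any element of the
additive monoid $S\subset K_0(Z_0)$ generated by the classes $L-L^a$.

This monoid is a group. Indeed, for $L=\prod L_i^{\mu_i}$, the sum of $L-L^a$
over all permutations of $\mu$ is zero, by the statement on symmetric
Laurent polynomials. Next, $(1-L)^k=0$ for some $k$, by the Koszul complex
of a finite set of generating sections. Since $L^a\equiv L$ modulo $S$ for
$a\ge1$, expanding gives
\[ 0=1+\sum_{a=1}^k(-1)^a\binom ka L^a\equiv1-L\pmod S. \]
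Hence $d-\tau_{Z_0}\in S$, and we obtain $Z$ with $\tau_Z=d$.

Embed $Z$ in $\A^N$ with $N>2d$, with ideal $I$. Then $I/I^2$ is stably free
of rank $N-d>d$, hence free by Bass's cancellation theorem \cite{Bas}. Lift
a basis to $f_1,\dots,f_{N-d}\in I$. By Nakayama's lemma there is $B\in1+I$
with $BI\subset(f)$. Thus $Z\cong V(f,\,1-zB)\subset\A^{N+1}$.
\end{proof}

For singular $X$ we delete a divisor containing the singularities and push
it off to infinity very slowly.

\begin{prop}\label{prop:almost}
Let $X\subset\T$ be a closed subvariety of dimension $d<n$, and let $\Omega$
be bounded and open. There is a weighted $d$-dimensional complex $\Theta$
with the following property. For every large $k$ there are an affine
complete intersection $U_k$ and a finite morphism $\pi_k\colon U_k\to\T$ such
that
\[ k\cdot\Trop(X)\le\Trop(\pi_{k*}U_k)\le k\cdot\Trop(X)+\Theta
\quad\text{on }\Omega. \]
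\end{prop}

\begin{proof}
We may assume that $\Omega$ is a ball centered at $0$; let $\Omega'$ be the
ball of twice the radius. The local ring of $\T$ at the generic point of $X$
is regular. So there are $f=(f_1,\dots,f_{n-d})$ and a Laurent polynomial $B$,
nonzero on $X$, such that $V(f)=X$ on $\{B\neq0\}$.

Consider the tropicalization in $\R^n\times\R$ of the graph of $B$ over
$X\smallsetminus V(B)$. Its last coordinate is bounded above on the parts
over $\Omega'$ of those $d$-cells that project injectively to $\R^n$. Choose
$t\ne0$ with $\val(t)$ larger than this bound and with $B+t$ nonzero on $X$.
Then
\begin{equation}\label{eq:thin}
\dim\big(\Omega'\cap\trop\{x\in X:0<|B(x)|\le|t|\}\big)<d .
\end{equation}
Define
\[ U_k=V\big(f,\ (\zeta^k-1)B-t\big)\subset\T\times\G_m . \]
This is an affine complete intersection, and its projection to $X$ has
degree $k$. The complex $\Trop(U_k)$ is the inverse image of $\Trop(U_1)$
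under $(w,s)\mapsto(w,ks)$. Choose a polyhedral structure on $\Trop(U_1)$
whose cells project into cells of $\Trop(X)$, and write $\sigma_k$ for the
cell of $\Trop(U_k)$ corresponding to a cell $\sigma$.

Choose $a\in\Z^n$ parallel to no cell of $\Trop(X)$, and put
$\pi_k(x,\zeta)=(x_i\zeta^{a_i})_i$. Its tropicalization $\lambda(w,s)=w+sa$
is injective on the affine span of each $\sigma_k$, so it is proper on
$\Trop(U_k)$. Hence $\pi_k^{\mathrm{an}}$ is proper, and the affine morphism
$\pi_k$ is finite \cite[\S3.4]{Ber}. We compute $\lambda_*\Trop(U_k)$ on
$\Omega$, dividing the $d$-cells $\sigma$ into three kinds.

Suppose that $\sigma$ projects injectively to $\R^n$ and that its image
meets $\Omega'$. On $U_1$ we have $\zeta=1+t/B$, so $s\ne0$ forces
$|B|\le|t|$. By \eqref{eq:thin}, $\sigma$ lies in $\{s=0\}$, where $\lambda$ is
the projection. By (T2) these cells together contribute $k\cdot\Trop(X)$.

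Suppose that $\sigma$ projects injectively and that its image misses
$\Omega'$. On $\sigma_k$ we have $|s|\le C(1+|w|)/k$, with $C$ independent of
$k$. So $\lambda(\sigma_k)$ misses $\Omega$ for large $k$.

Finally suppose that $\sigma$ is parallel to the $s$-axis. Then $\sigma_k$
has the same affine span as $\sigma$. The map $U_k\to U_1$ has degree $k$, and
it has index $k$ on the lattice of $\sigma_k$, so by (T2) the two cells have
the same weight. The contribution of $\sigma_k$ is therefore at most the
push-forward under $\lambda$ of the affine span of $\sigma$, taken with the
weight of $\sigma$. Let $\Theta$ be the sum of these push-forwards.
\end{proof}

\section{Tropical tilting theorems}\label{sec:main}

We treat one cycle first, and then intersections of several. Let
$(K_1,K_2)$ be either $(K,F)$ or $(F,K)$.

\begin{prop}\label{prop:finite}
Let $Z$ be an affine complete intersection of dimension $d<n$ over $K_1$, let
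$\pi\colon Z\to\T$ be finite, and let $\Omega$ be bounded and open. There are
an effective $d$-cycle $Y$ over $K_2$ and a power $m$ of $p$ with
$\Trop(Y)=m\cdot\Trop(\pi_*Z)$ on $\Omega$.
\end{prop}

\begin{proof}
\emph{Step 1: coordinates.}
The recession cones of $\Trop(\pi_*Z)$ have dimension less than $n$, so some
unimodular $n$-dimensional cone meets them only at $0$. After a monomial
change of coordinates this cone is $\R^n_{\ge0}$, and after a translation
$\Omega\subset\R^n_{>0}$. Then $\Trop(\pi_*Z)\cap\R^n_{\ge0}$ is bounded. So
there is $\delta\in(0,1)$ such that $|\pi_i|\ge\delta$ for all $i$ on the set
$Z_{\le1}=\{z\in Z:|\pi(z)|\le1\}$.

Write $Z\subset\A^N$ as a complete intersection, with coordinates $y_j$ and
$N\ge1$. Since $\pi$ is finite, the $y_j$ are bounded on $Z_{\le1}$. Fix any
$\gamma\in(0,\delta)$. Adding a large constant to $y_j$ and rescaling, we
arrange that $|y_j|=\gamma$ on $Z_{\le1}$. The graph $x=\pi(y)$ embeds $Z$ as a
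complete intersection in $\A^{n+N}$. It meets the closed unit polydisc
exactly in $Z_{\le1}$, on which no coordinate vanishes.

\emph{Step 2: change of field.}
Put $Q=\R^{n+N}_{>0}$ and $Z^\circ=Z\cap\G_m^{n+N}$. By
Lemma~\ref{lem:margin}(2), the equations of $Z$ have a margin on
$Q\smallsetminus\Trop(Z^\circ)$. If $K_1=K$ we apply Theorem~\ref{thm:ci}. If
$K_1=F$ we apply Proposition~\ref{prop:untilt} and push forward by $[p^e]$.
Either way we obtain an effective $d$-cycle $Z'$ on $\G_m^{n+N}$ over $K_2$ and
a power $m$ of $p$ with
\[ \Trop(Z')=m\cdot\Trop(Z^\circ)\quad\text{on }Q. \]
Discard the components of $Z'$ whose tropicalization misses $Q$.

\emph{Step 3: projection.}
We know nothing about $\Trop(Z')$ outside $Q$, and that part could project
into $\Omega$. We therefore perturb the projection. The closure of the image
of $Z'$ in $\PP^{n+N-1}$ has dimension at most $d<n$, and so does its
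reduction. A general linear subspace $\{x+\bar Ay=0\}$ of codimension $n$ over
the residue field misses this reduction. Lift $\bar A$ to an integral matrix
$A$ and put $\pi'(x,y)=x+Ay$. Then
\begin{equation}\label{eq:norm}
|\pi'(x,y)|=\max(|x|,|y|)\qquad\text{on }Z',
\end{equation}
and $\pi'$ is finite on the closure of $Z'$ in $\A^{n+N}$. By
\eqref{eq:norm}, a point of $Z'$ has $|\pi'|<1$ exactly when it lies over
$Q$. At such a point $|x_i|\ge\delta>\gamma=|y_j|$, so
$\trop(\pi'(x,y))=\trop(x)$.

Let $W\subset\G_m^{n+N}\times\T$ be the graph of $\pi'$ over
$Z'\cap\pi'^{-1}(\T)$, and let $Y$ be its push-forward to the last factor. The
part of $\Trop(W)$ over $\R^n_{>0}$ in the last factor is its part over $Q$
in the first, and consists of points $(w,s,w)$. By (T2) for the first
projection, it carries the weights of $\Trop(Z')$. By (T2) for the last,
$\Trop(Y)$ equals, on $\R^n_{>0}$, the push-forward of
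$m\cdot\Trop(Z^\circ)\cap Q$ under $(w,s)\mapsto w$. This is
$m\cdot\Trop(\pi_*Z)$, because every point of $Z$ over $\R^n_{>0}$ belongs to
$Z^\circ$ and lies over $Q$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be an effective $d$-cycle on $\T$ over $K_1$, and let $\Omega$ be
bounded and open.
\begin{enumerate}
\item Suppose that $X$ is the cycle of a local complete intersection, or the
push-forward of one under a finite morphism. Then there are an effective
cycle $Y$ over $K_2$ and $m\ge1$ with $\Trop(Y)=m\cdot\Trop(X)$ on $\Omega$.
\item In general there is a weighted $d$-dimensional complex $\Theta$ such
that, for each $\epsilon>0$, there are an effective cycle $Y$ over $K_2$ and
$m\ge1$ with
$\Trop(X)\le\frac1m\cdot\Trop(Y)\le\Trop(X)+\epsilon\cdot\Theta$ on $\Omega$.
\end{enumerate}
\end{thm}

\begin{proof}
The case $d=n$ is trivial. For (1), combine Propositions~\ref{prop:cover}
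and~\ref{prop:finite}. For (2) with $X$ a subvariety, apply
Proposition~\ref{prop:finite} to the map $\pi_k$ of
Proposition~\ref{prop:almost}, with $k\ge1/\epsilon$ large. For a general
cycle, treat each component, pass to a common multiple $m$, and add.
\end{proof}

\begin{thm}\label{thm:multiple}
Let $X_1,\dots,X_r\subset\T$ be closed local complete intersections over $K$,
of pure positive codimensions. Suppose that $X=\bigcap X_i$ is empty or has
the expected dimension $d\ge0$, and let $\Omega$ be bounded and open. There
are effective cycles $Y_i$ over $F$, meeting properly over $\Omega$, and
integers $m_i\ge1$, such that on $\Omega$
\[ \Trop(Y_i)=m_i\cdot\Trop(X_i),\qquad
\Trop(Y_1\cdots Y_r)=m_1\cdots m_r\cdot\Trop(X_1\cdots X_r). \]
\end{thm}

\begin{proof}
The $X_i$ are Cohen--Macaulay, so $X_1\cdots X_r$ is the cycle of $X$. Take
covers $Z_i\to X_i$ of degree $k_i$ as in Proposition~\ref{prop:cover}. We
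follow the proof of Proposition~\ref{prop:finite}, choosing the coordinates
and $\delta$ to work for all $Z_i$ at once.

Let $G\subset\T(K)$ be the set where all coordinates have absolute value in
$[\delta,1]$, and fix generators of the ideal of each $X_i$. They are
Lipschitz on $G$. So Lemma~\ref{lem:margin}(1), applied to all of them
together, gives $\beta>0$ with the following property:
\begin{itemize}
\item[$(*)$] if $z,z_1,\dots,z_r\in G$, and for each $i$ we have
$|z-z_i|\le\beta$ and the generators for $X_i$ have absolute value at most
$\beta$ at $z_i$, then $\trop(z)\in\Trop(X)$.
\end{itemize}
In Step~1 choose $\gamma$ so small that $|a-b|\le\gamma$ implies
$|a^\sharp-b^\sharp|\le\beta$ on $\cO_F$.

Let $f_i(x,y_i)$ be the resulting system of $c_i$ equations for $Z_i$.
Together these systems define the fiber product $Z$ of the $Z_i$ over $\T$,
which is finite and flat of degree $\prod k_i$ over $X$. By
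Lemma~\ref{lem:margin}(2), each $f_i$, and also their union, is admissible on
the positive orthant. Apply Theorem~\ref{thm:ci} to get systems $g_i(x,y_i)$.
The generators for $X_i$ lie in the ideal generated by $f_i$. So by
Lemma~\ref{lem:approx}, if $\eta$ is small enough, they have absolute value at
most $\beta$ at $x^\sharp$ for every zero $(x,y_i)$ of $g_i$ over the orthant.
Step~3 gives matrices $A_i$ and cycles $Y_i$ with
$\Trop(Y_i)=m_i\cdot\Trop(X_i)$ on $\R^n_{>0}$, where $m_i=q^{c_i}k_i$.

Now take vectors of variables $x,x_1,\dots,x_r,y_1,\dots,y_r$, and compare the
systems
\[ \text{(a)}\quad\big(g_i(x_i,y_i),\ x_i-x\big)_i
\qquad\text{and}\qquad
\text{(b)}\quad\big(g_i(x_i,y_i),\ x_i+A_iy_i-x\big)_i \]
at a point over the positive orthant. If some $g_i(x_i,y_i)\ne0$, the two
systems share a nonzero entry. Otherwise $|y_i|=\gamma$ for all $i$. If then
some $|x_i-x|>\gamma$, an entry of (a) is $\approx$ the corresponding entry of
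(b). In the remaining case $(*)$ applies to $x^\sharp$ and the $x_i^\sharp$.
So $\trop(x_i)=\trop(x)\in\Trop(X)$, and the point lies over a fixed
polyhedral set of dimension at most $d$. By Lemma~\ref{lem:rouche}, (a) and
(b) have the same weighted tropicalization on the orthant.

Push both forward to the coordinates $x$. For (a), Theorem~\ref{thm:ci} gives
$\prod m_i\cdot\Trop(X)$. System (b) defines the fiber product of the maps
$\pi'_i$ of Step~3, and by \eqref{eq:norm} all points of this fiber product
over $\R^n_{>0}$ lie over the orthant. There it is a complete intersection
of the expected dimension. Since pull-back along the diagonal commutes with
finite push-forward \cite[Theorem~6.2]{Ful}, system (b) gives
$\Trop(Y_1\cdots Y_r)$.
\end{proof}

\begin{cor}\label{cor:global}
Let $X\subset\T$ be defined over $K_1$ by homogeneous polynomials as in
Lemma~\textup{\ref{lem:margin}(3)}; for instance, let $X$ be a linear subspace
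with no vanishing Pl\"ucker coordinate. Then $m\cdot\Trop(X)$ is, on all of
$\R^n$, the tropicalization of an effective cycle over $K_2$, for some power
$m$ of $p$. If $K_2=F$, this cycle can be taken to be a complete
intersection.
\end{cor}

\begin{proof}
Take $\Omega=\R^n$ in Theorem~\ref{thm:ci}, or in
Proposition~\ref{prop:untilt} followed by $[p^e]_*$.
\end{proof}

\begin{cor}\label{cor:limit}
Let $X\subset\T$ be a smooth variety over $\bar\Q$, and let $\Sigma$ be its
tropicalization for the trivial valuation. For every prime $p$, the set
$\Sigma$ is a limit, uniformly on bounded sets, of tropicalizations of cycles
of the same dimension in characteristic $p$.
\end{cor}

\begin{proof}
Embed $\bar\Q$ in $K$. By (T4) the sets $\Trop([k]^*X_K)$ converge to $\Sigma$.
Apply Theorem~\ref{thm:main}(1) to $[k]^*X_K$ and the ball of radius $k$.
\end{proof}

We now show that bounded regions are essential. We use two results on
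matroids. Yu proved that if the Bergman fan of a matroid is, as a set, a
tropicalization over a field, then the matroid is algebraic over that field
\cite[Theorem~4]{Yu}. Building on \cite{EH}, Cartwright and Varghese proved
that for each $p$ there is a matroid that is linear in characteristic $0$
and not algebraic in characteristic $p$, and another that is linear in
characteristic $p$ and algebraic in no other characteristic
\cite[Theorem~1]{CV}.

\begin{thm}\label{thm:sharp}
For each $p$ there is a linear space $L$ over $K$ with the following
properties. On every bounded open set, a multiple of $\Trop(L)$ is the
tropicalization of a cycle over $F$. But $\Trop(L)$ is not the support of the
tropicalization of any subscheme over any field of characteristic $p$.
\end{thm}

\begin{proof}
Take the first matroid above, delete its loops, and realize it by a linear
space $L$ over $\bar\Q\subset K$. The first property is
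Theorem~\ref{thm:main}(1). Suppose that $\Trop(Y)=\Trop(L)$ as sets, with $Y$
in characteristic $p$. By (T4), the tropicalization of $Y$ for the trivial
valuation is the Bergman fan of the matroid. This contradicts Yu's theorem.
\end{proof}

\begin{rem}
The residue characteristic does matter, even on bounded regions. Suppose
that $\Trop(Y)$ agrees near $0$, as a set, with the Bergman fan of the second
matroid above. Then the initial degeneration of $Y$ at $0$ realizes this fan
over the residue field, which must therefore have characteristic $p$.
\end{rem}

\section{Two examples}\label{sec:ex}

Let $p=2$ and $\val(2)=1$ in $K$, and choose $t\in F$ with $\val(t)=1$.

We return first to the planes \eqref{eq:planes}. Their stable tropical
intersection is the origin, and their common point lies over $(0,0,1)$. Over
$F$ the same equations have no solution in $\T$. Consider instead
\[ (x+1)^2+t^2x,\qquad (y+1)^2+t^2y,\qquad (x+y+z)^2+t^2(xy+xz+yz). \]
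The terms in $t^2$ imitate the first carry in the addition of Witt vectors.
The tropical hypersurfaces are twice those of \eqref{eq:planes}. The first
two polynomials have the same two roots, which are units with sum $t^2$, so
$x+y\in\{0,t^2\}$. The third is
\[ z^2+t^2(x+y)\,z+\big((x+y)^2+t^2xy\big). \]
Its constant term has valuation $2$ and its linear coefficient has valuation
at least $4$, so both roots have valuation $1$. There are thus $8=2^3$ common
zeros, all over $(0,0,1)$. This is the conclusion of Theorem~\ref{thm:ci}
with $q=2$.

The second example shows that the multiple in Corollary~\ref{cor:global} is
needed. The matrix
\[ \begin{pmatrix}1&0&0&1&1&0&1\\0&1&0&1&0&1&1\\0&0&1&0&1&1&1\end{pmatrix} \]
has six vanishing maximal minors. The minor on columns $4,5,6$ is $-2$, and
the other $28$ are units. Add four times a general matrix over $\cO_K$, and
let $L$ be the row space. All its Pl\"ucker coordinates are nonzero: six
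have valuation at least $2$, one has valuation $1$, and the rest have
valuation $0$.

Suppose that a cycle over some valued field has the same weighted
tropicalization as $L$. It has degree one, so it is a linear space, and its
Pl\"ucker coordinates can be scaled to have these same valuations
\cite[Chapter~4]{MS}. After row operations and scaling columns by units, its
columns $1,2,3,7$ are as displayed, and the first displayed entry $1$ in each
other column is exactly $1$. The six small minors then force columns $4,5,6$
to be as displayed, up to entries of valuation at least $2$. Their minor is
$-2$ up to such an error, and has valuation $1$. So $\val(2)=1$ in this
field.

Thus $\Trop(L)$ lifts over no field of characteristic $2$. By
Theorem~\ref{thm:ci} and Lemma~\ref{lem:margin}(3), however,
$q^4\cdot\Trop(L)$ is the tropicalization of an intersection of four
hypersurfaces over $F$, for some power $q$ of $2$.

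\begin{thebibliography}{CFPU16}

\bibitem[Bas68]{Bas} H.~Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.

\bibitem[Ber90]{Ber} V.~G. Berkovich, \emph{Spectral theory and analytic
geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math.
Soc., 1990.

\bibitem[CFPU16]{CFPU} M.-W. Cheung, L.~Fantini, J.~Park, and M.~Ulirsch,
\emph{Faithful realizability of tropical curves}, Int. Math. Res. Not.
(2016); arXiv:1410.4152.

\bibitem[CV22]{CV} D.~Cartwright and D.~Varghese, \emph{Characteristic sets
of matroids}, arXiv:2212.00095.

\bibitem[EH91]{EH} D.~M. Evans and E.~Hrushovski, \emph{Projective planes in
algebraically closed fields}, Proc. London Math. Soc. \textbf{62} (1991).

\bibitem[Fer75]{Fer} D.~Ferrand, \emph{Courbes gauches et fibr\'es de rang
2}, C. R. Acad. Sci. Paris \textbf{281} (1975).

\bibitem[FF18]{FF} L.~Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es
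vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection theory}, second ed.,
Springer, 1998.

\bibitem[GLL15]{GLL} O.~Gabber, Q.~Liu, and D.~Lorenzini,
\emph{Hypersurfaces in projective schemes and a moving lemma}, Duke Math. J.
\textbf{164} (2015).

\bibitem[Gub13]{Gub} W.~Gubler, \emph{A guide to tropicalizations}, Contemp.
Math. \textbf{589} (2013).

\bibitem[Jou91]{Jou} J.-P. Jouanolou, \emph{Le formalisme du r\'esultant},
Adv. Math. \textbf{90} (1991).

\bibitem[Kat10]{Kat} E.~Katz, \emph{Tropical realization spaces for
polyhedral complexes}, arXiv:1008.1836.

\bibitem[KP09]{KP} E.~Katz and S.~Payne, \emph{Realization spaces for
tropical fans}, arXiv:0909.4582.

\bibitem[LS20]{LS} Y.~Len and M.~Satriano, \emph{Lifting tropical self
intersections}, J. Combin. Theory Ser. A \textbf{170} (2020).

\bibitem[Mor15]{Mor} R.~Morrison, \emph{Tropical images of intersection
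points}, Collect. Math. \textbf{66} (2015).

\bibitem[MS15]{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to
tropical geometry}, Grad. Stud. Math. 161, Amer. Math. Soc., 2015.

\bibitem[OP13]{OP} B.~Osserman and S.~Payne, \emph{Lifting tropical
intersections}, Doc. Math. \textbf{18} (2013); arXiv:1007.1314.

\bibitem[OR13]{OR} B.~Osserman and J.~Rabinoff, \emph{Lifting nonproper
tropical intersections}, Contemp. Math. \textbf{605} (2013).

\bibitem[Rab12]{Rab} J.~Rabinoff, \emph{Tropical analytic geometry, Newton
polygons, and tropical intersections}, Adv. Math. \textbf{229} (2012);
arXiv:1007.2665.

\bibitem[Sch12]{Sch12} P.~Scholze, \emph{Perfectoid spaces}, Publ. Math.
Inst. Hautes \'Etudes Sci. \textbf{116} (2012); arXiv:1111.4914.

\bibitem[Sch13]{Sch13} P.~Scholze, \emph{Perfectoid spaces: a survey},
arXiv:1303.5948.

\bibitem[SS04]{SS} D.~Speyer and B.~Sturmfels, \emph{The tropical
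Grassmannian}, Adv. Geom. \textbf{4} (2004).

\bibitem[ST08]{ST} B.~Sturmfels and J.~Tevelev, \emph{Elimination theory for
tropical varieties}, Math. Res. Lett. \textbf{15} (2008).

\bibitem[Yu17]{Yu} J.~Yu, \emph{Algebraic matroids and set-theoretic
realizability of tropical varieties}, J. Combin. Theory Ser. A \textbf{147}
(2017); arXiv:1506.01427.

\end{thebibliography}

\end{document}
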